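# A short proof of periodic data rigidity for irreducible toral automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. J. Wang recently proved that a $C^2$ Anosov diffeomorphism of a torus with the same periodic data as its irreducible linearization is $C^{1+\text{Hölder}}$ conjugate to it. We give a short proof under weaker hypotheses: the diffeomorphism need only be $C^{1+\alpha}$, and only the moduli of the periodic eigenvalues need to match. We rescale the increments of the conjugacy and show that the limit is linear.

## 1. Introduction

Let $f$ be an Anosov diffeomorphism of $\mathbb T^N=\mathbb R^N/\mathbb Z^N$. Its *linearization* $A\in GL(N,\mathbb Z)$ is its action on first homology. By Franks and Manning [F, M], $A$ is hyperbolic and $f$ is topologically conjugate to $A$. Any two conjugacies differ by an affine automorphism [Wal], so they have the same regularity.

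If the conjugacy is a $C^1$ diffeomorphism, then $f$ and $A$ have *the same periodic data*: $Df^n_p$ is conjugate to $A^n$ whenever $f^np=p$. The rigidity problem asks for the converse when $A$ is *irreducible*, that is, when its characteristic polynomial is irreducible over $\mathbb Q$.

### Known results

The converse holds on $\mathbb T^2$ by work of de la Llave, Marco and Moriyón. It can fail for reducible $A$ when $N\ge4$; see [L]. For irreducible $A$ and $f$ that is $C^1$-close to $A$, it was proved by Gogolev [G] when the eigenvalues have distinct moduli, and by Gogolev, Kalinin and Sadovskaya [GKS11] when no three have the same modulus.

DeWitt and Gogolev [DG] removed the closeness assumption from the latter result. Kalinin and Sadovskaya [KS26] allowed any number of eigenvalues of equal modulus, provided the matrices conjugating $Df^n_p$ to $A^n$ lie in a compact set or are Hölder continuous at one periodic point. Local rigidity from Lyapunov exponents alone was proved in [GKS20] for volume-preserving $f$, when $A^4$ is irreducible and no three eigenvalues have the same modulus.

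Wang [W] settled the problem for all irreducible $A$. She showed that the conjugacy is $C^{1+\text{Hölder}}$ if $f$ and $A$ have the same periodic data and either $f$ is $C^2$, or $f$ is $C^{1+\text{Hölder}}$ and $C^1$-close to $A$. To my knowledge, hers is the only previous proof in this generality.

### What is new

**Theorem.** *Let $f$ be a $C^{1+\alpha}$ Anosov diffeomorphism of $\mathbb T^N$, $0<\alpha\le1$, with irreducible linearization $A$. Suppose that whenever $f^np=p$, the eigenvalues of $Df^n_p$ and of $A^n$ have the same moduli, counted with multiplicity. Then the conjugacy between $f$ and $A$ is a $C^{1+\beta}$ diffeomorphism for some $\beta>0$.*

This contains both the global and the local theorem of [W]. It lowers the regularity in the global theorem, and it assumes nothing about the arguments of the eigenvalues or the Jordan form of $Df^n_p$.

The main contribution is the simpler proof. Like [W], we start from two general theorems on linear cocycles, due to DeWitt–Gogolev and Kalinin–Sadovskaya and stated in Section 2. We also keep Wang's guiding idea that irreducibility should spread regularity from one invariant subspace to a whole Lyapunov space.

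From that starting point, [W] uses:

- a non-abelian Livšic argument and regularity theorems for measurable invariant objects;
- integrability, matching and absolute continuity of intermediate foliations;
- differentiation along curves by averaging over tubes;
- Diophantine and Fourier estimates for series of distributions;
- Journé's lemma.

We need none of these, and we use no result of [W].

Here is the plan. Let $\varphi$ conjugate $A$ to $f$. We rescale the increment $\varphi(\cdot+v)-\varphi$ by the dynamics and obtain a limit $b(v)$, the candidate for $\partial_v\varphi$ (Section 3). Zooming in at a point of differentiability shows that $b$ is linear on some nonzero invariant subspace. That subspace is dense in the torus, and this forces $b$ to be linear everywhere (Section 4). Linearity gives both the partial derivatives of $\varphi$ in the current Lyapunov space and the hypothesis needed for the next one (Section 5).

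## 2. Set-up

### The linear map

Let $\rho_1<\dots<\rho_\ell$ be the distinct moduli of the eigenvalues of $A$, and let $\mathbb R^N=E_1\oplus\dots\oplus E_\ell$ be the corresponding invariant splitting. No $\rho_j$ equals $1$.

Irreducibility is used in two ways. First, the eigenvalues of $A$ are simple. We can therefore fix an inner product for which the $E_j$ are orthogonal and
$$|Av|=\rho_j|v|\qquad(v\in E_j).$$
Second:

**(D)** *Every nonzero $A$-invariant subspace of $\mathbb R^N$ has dense image in $\mathbb T^N$.*

Indeed, the closure of the image is a subtorus whose tangent space is a nonzero rational invariant subspace.

### The conjugacy and the derivative cocycle

Take a conjugacy homotopic to the identity. It is bi-Hölder [KH, Theorem 19.1.2]. Choosing lifts, we obtain a homeomorphism $\varphi$ of $\mathbb R^N$ such that
$$f\circ\varphi=\varphi\circ A,\qquad \varphi-\mathrm{id}\ \text{ is $\mathbb Z^N$-periodic and Hölder}.$$
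Put $B(x)=Df_{\varphi(x)}$. This is a Hölder linear cocycle over $A:\mathbb T^N\to\mathbb T^N$, with iterates $B^n(x)=Df^n_{\varphi(x)}$ for $n\in\mathbb Z$.

We quote two results about Hölder linear cocycles over a transitive smooth Anosov diffeomorphism. For us the base map is always $A$.

**Splitting theorem** ([DG, Theorems 1.3 and 3.10]; see also [KS26, §3]). *Suppose that a Hölder $GL(N,\mathbb R)$-cocycle has, at every point of every period $n$, exactly $d_j$ eigenvalues of modulus $\rho_j^n$, where $\rho_1<\dots<\rho_\ell$ and $\sum d_j=N$. Then it has an invariant dominated splitting $G_1\oplus\dots\oplus G_\ell$, ordered by increasing growth, with $\operatorname{rank}G_j=d_j$.*

The bundles of such a dominated splitting are Hölder [BPS, Theorem A.15].

**Flag theorem** ([KS13, Theorem 3.9]). *Let $B$ be a Hölder cocycle on a Hölder vector bundle $G$, with only one Lyapunov exponent at each periodic orbit. Then there are Hölder invariant subbundles*
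$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=G,$$
*Hölder Riemannian metrics on the quotients $F_k/F_{k-1}$, and a positive Hölder function $\psi$, such that $\psi B$ acts isometrically on every quotient.*

The splitting theorem applies to our $B$ with $d_j=\dim E_j$. At a point of period $n$, domination forces all eigenvalues of $B^n$ on $G_j$ to have modulus $\rho_j^n$. So the flag theorem applies to each $G_j$, and the product of $\rho_j\psi$ over every periodic orbit is $1$.

By Livšic's theorem [KH, Theorem 19.2.1], $\rho_j\psi=(h\circ A)/h$ for a positive Hölder function $h$. After multiplying the quotient norms by $h$, we have:
$$B\text{ multiplies lengths by exactly }\rho_j\text{ in each quotient of the flag of }G_j.\tag{1}$$
This triangular structure gives (see also [KS13, Theorem 3.10])
$$\|B^n(x)|_{G_j(x)}\|\le C(1+|n|)^N\rho_j^{\,n}\qquad(n\in\mathbb Z).$$
Fix a common Hölder exponent $\eta\in(0,1]$ for $\varphi-\mathrm{id}$, $B$ and all these bundles.

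### Increments

Let $X=C(\mathbb T^N,\mathbb R^N)$ with the supremum norm. Define operators on $X$ by
$$(T_vs)(x)=s(x+v),\qquad (Ls)(Ax)=B(x)s(x).$$
Let $\pi_j$ be the pointwise projection onto $G_j$ given by the splitting. It commutes with $L$, and
$$\|L^n\pi_j\|\le C(1+|n|)^N\rho_j^{\,n}\qquad(n\in\mathbb Z).\tag{2}$$

The *increment*
$$\delta(v)=\varphi(\cdot+v)-\varphi\in X$$
depends continuously on $v\in\mathbb R^N$, and $\|\delta(v)\|\le C|v|^\eta$ for $|v|\le1$. It satisfies
$$\delta(v+w)=\delta(v)+T_v\delta(w),\tag{3}$$
$$\|\delta(Av)-L\delta(v)\|\le C\|\delta(v)\|^{1+\alpha}.\tag{4}$$
Inequality (4) is Taylor's formula applied to
$$\delta(Av)(Ax)=f\big(\varphi(x)+\delta(v)(x)\big)-f\big(\varphi(x)\big).$$

## 3. Rescaling the increments

We treat the expanding spaces $E_i$ from the slowest to the fastest. In Sections 3 and 4, fix $i$ with $\rho_i>1$ and write
$$\rho=\rho_i,\qquad \pi=\pi_i,\qquad U=E_i\oplus\dots\oplus E_\ell.$$
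Let $Y=\pi X$ be the space of continuous sections of $G_i$, and let $F_0\subset\dots\subset F_m$ be the flag of $G_i$. Note that $|A^{-n}v|\le\rho^{-n}|v|$ for $v\in U$ and $n\ge0$.

In both sections we assume the following induction hypothesis, which is verified in Section 5:
$$\lim_{n\to\infty}L^n\pi_j\,\delta(A^{-n}v)=0\qquad\text{for all }j<i\text{ and }v\in U.\tag{$H_i$}$$

The first lemma is the usual variation-of-constants argument.

**Lemma 1.** *The limit*
$$b(v)=\lim_{n\to\infty}L^n\pi\,\delta(A^{-n}v)$$
*defines a continuous map $b:U\to Y$ with $b(Av)=Lb(v)$. There is $q\in(0,1/\rho)$ such that, uniformly on bounded subsets of $U$,*
$$\delta(A^{-n}v)=L^{-n}b(v)+O(q^n)\qquad(n\ge0).\tag{5}$$

*Proof.* All $O$-estimates below are uniform for $v$ in bounded subsets of $U$. Put
$$s_n=\delta(A^{-n}v),\qquad e_n=s_n-Ls_{n+1}.$$
Let $r$ be the infimum of all $t>0$ for which $s_n=O(t^n)$. Hölder continuity gives $r\le\rho^{-\eta}<1$.

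Take any $q>r^{1+\alpha}$ different from all the numbers $1/\rho_j$. By (4), $e_n=O(q^n)$. We sum the identity $L^ks_k-L^{k+1}s_{k+1}=L^ke_k$ in each component, using (2).

If $q\rho_j>1$, then
$$\pi_js_n=L^{-n}\pi_js_0-\sum_{0\le k<n}L^{k-n}\pi_je_k=O(q^n).$$
If $q\rho_j<1$, then $b_j(v)=\lim_nL^n\pi_js_n$ exists, uniformly on bounded sets, and
$$\pi_js_n-L^{-n}b_j(v)=\sum_{k\ge n}L^{k-n}\pi_je_k=O(q^n).$$
By $(H_i)$, $b_j=0$ for $j<i$. Therefore
$$s_n=\sum_{j\ge i,\ q\rho_j<1}L^{-n}b_j(v)+O(q^n).$$

If $r>1/\rho$, we can choose $q$ with $\max(r^{1+\alpha},1/\rho)<q<r$. The sum is then empty, which contradicts the definition of $r$.

Hence $r\le1/\rho$. We can now choose $q<1/\rho$ larger than $r^{1+\alpha}$ and larger than $1/\rho_j$ for all $j>i$. Only the term $j=i$ remains, which proves (5) with $b=b_i$. Continuity follows from locally uniform convergence, and $b(Av)=Lb(v)$ follows from the definition. ∎

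Next we rescale the translations in the same way. This produces the standard unstable holonomy of the cocycle (compare [KS13, Proposition 4.2]).

**Lemma 2.** *There are operators $\tau_v$ on $Y$, for $v\in U$, of the form*
$$(\tau_vs)(x)=P(x,v)\,s(x+v),$$
*where $P(x,v):G_i(x+v)\to G_i(x)$ is a linear isomorphism that preserves the flag and depends continuously on $(x,v)$. They satisfy*
$$\tau_0=I,\qquad\tau_{v+w}=\tau_v\tau_w,\qquad L\tau_vL^{-1}=\tau_{Av},\tag{6}$$
$$b(v+w)=b(v)+\tau_vb(w).\tag{7}$$

*Proof.* Let $S_u=\pi T_u|_Y$. We will define
$$\tau_v=\lim_{n\to\infty}L^nS_{A^{-n}v}L^{-n}.$$
By (2), every bounded operator $R$ on $Y$ satisfies
$$\|L^nRL^{-n}\|\le C(1+n)^{2N}\|R\|\qquad(n\ge0).\tag{8}$$
Thus an error that is exponentially small in $n$ stays exponentially small after this conjugation.

Since $B$ is Hölder and
$$(LT_{A^{-1}u}L^{-1}s)(x)=B(A^{-1}x)\,B(A^{-1}x+A^{-1}u)^{-1}s(x+u),$$
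we have $\|LS_{A^{-1}u}L^{-1}-S_u\|\le C|u|^\eta$. Take $u=A^{-n}v$ and apply (8). Consecutive terms of the defining sequence are then exponentially close, so the limit exists in operator norm, locally uniformly in $v$. Each term has the form $s\mapsto P_n(\cdot,v)s(\cdot+v)$ with $P_n$ continuous, and hence so does the limit.

The first and third identities in (6) are immediate. Because $G_i$ is Hölder,
$$\|S_us-T_us\|\le C|u|^\eta\|s\|\qquad(s\in Y).$$
It follows that $\|S_uS_{u'}-S_{u+u'}\|\le C(|u|^\eta+|u'|^\eta)$. With (8), this gives $\tau_v\tau_w=\tau_{v+w}$. In particular, $P(x,v)$ is invertible.

Similarly, because $F_k$ is Hölder, $S_u$ sends a section $s$ of $F_k$ to within $C|u|^\eta\|s\|$ of a section of $F_k$. The operators $L^{\pm1}$ preserve the closed space of sections of $F_k$. By (2), so does the limit $\tau_v$. Thus $P$ preserves the flag.

Finally, (3) and (5) give
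$$b(v+w)-b(v)=\lim_{n\to\infty}L^n\pi T_{A^{-n}v}\big(L^{-n}b(w)+O(q^n)\big)=\tau_vb(w),$$
since $q^n\|L^n\pi\|\to0$. ∎

## 4. The limit is linear

We first find one subspace on which $b$ is linear. The tool is the classical device, familiar from proofs of Mostow rigidity, of zooming in at a point of differentiability. Passing from conformality to a Lipschitz bound and then to differentiability is also the approach of [GKS11, GKS20].

**Lemma 3.** *The map $b$ is linear on some nonzero $A$-invariant subspace $W\subset E_i$.*

*Proof.* We descend the flag. Suppose that $k\ge1$ and that $V\subset E_i$ is an $A$-invariant subspace such that
$$\dim V\ge\operatorname{rank}F_k,\qquad b(v)\text{ is a section of }F_k\text{ for all }v\in V.\tag{$*_k$}$$
This holds for $k=m$ and $V=E_i$. For $x\in\mathbb T^N$ define
$$g_x:V\to F_k(x)/F_{k-1}(x),\qquad g_x(v)=b(v)(x)\bmod F_{k-1}(x).$$
This is continuous in $(x,v)$, and $g_x(0)=0$. With bars denoting the maps induced on the quotient, Lemmas 1 and 2 give
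$$g_{Ax}(Av)=\bar B(x)\,g_x(v),\tag{9}$$
$$g_x(v+w)-g_x(v)=\bar P(x,v)\,g_{x+v}(w).\tag{10}$$

*Step 1: each $g_x$ is locally Lipschitz.* By (1), $\bar B$ multiplies lengths by $\rho$, as does $A|_V$. By (9), the ratio $|g_x(v)|/|v|$ is therefore invariant under $(x,v)\mapsto(Ax,Av)$. So it is bounded by its maximum on the compact set $\mathbb T^N\times\{1\le|v|\le\rho\}$. Thus $|g_x(v)|\le C|v|$ for all $x$ and $v$, and (10) gives the claim.

*Step 2: each $g_x$ is linear.* Since $A$ is ergodic, Lebesgue almost every point has a dense forward orbit. By Fubini's theorem, there is $x$ such that $x+v$ has a dense forward orbit for almost every $v\in V$. By Rademacher's theorem, $g_x$ is differentiable at one such $v$. Put $z=x+v$. By (10), $g_z$ is differentiable at $0$.

Fix $u,w\in V$ and consider the continuous function
$$\Delta(y)=|g_y(u+w)-g_y(u)-g_y(w)|$$
on $\mathbb T^N$. By (9), (1) and differentiability of $g_z$ at $0$,
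$$\Delta(A^nz)=\rho^n\big|g_z(A^{-n}u+A^{-n}w)-g_z(A^{-n}u)-g_z(A^{-n}w)\big|=\rho^n\,o(\rho^{-n})\to0.$$
Every point of the torus is an accumulation point of the sequence $A^nz$, so $\Delta\equiv0$. Each $g_y$ is thus additive and continuous, hence linear.

*Step 3: descent.* If $k=1$, then $g_x(v)=b(v)(x)$, and we take $W=V$.

Otherwise let $V'=\ker g_0$. It is $A$-invariant by (9), and
$$\dim V'\ge\dim V-\operatorname{rank}(F_k/F_{k-1})\ge\operatorname{rank}F_{k-1}.$$
Let $w\in V'$. Equation (10) with $x=0$ shows that $g_v(w)=0$ for all $v\in V$. By (D) and continuity, $g_x(w)=0$ for all $x\in\mathbb T^N$. So $b(w)$ is a section of $F_{k-1}$.

Hence $V'$ satisfies $(*_{k-1})$, and we repeat the argument until $k=1$. ∎

The next lemma lets us pass from $W$ to all of $U$. It is a finite-dimensional form of Mautner's argument.

**Lemma 4.** *Let $W\subset U$ be a nonzero $A$-invariant subspace. If $s\in Y$ is fixed by $\tau_w$ for all $w\in W$, then it is fixed by $\tau_v$ for all $v\in U$.*

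*Proof.* Let $Z\subset Y$ be the space of sections fixed by all $\tau_w$ with $w\in W$. If $s\in Z$ vanishes at $0$, then it vanishes on the image of $W$, and hence everywhere by (D). So evaluation at $0$ is injective on $Z$, and $Z$ is finite-dimensional.

By (6), $Z$ is invariant under $L^{\pm1}$ and under every $\tau_v$ with $v\in U$. The map $v\mapsto\tau_v|_Z$ is a continuous homomorphism of Lie groups $U\to GL(Z)$, so it is smooth. In particular, $\|(\tau_v-I)|_Z\|\le C|v|$ for small $v$. For $s\in Z$ and $v\in U$, (6) and (2) now give
$$\tau_vs-s=L^n(\tau_{A^{-n}v}-I)L^{-n}s=O\big(n^{2N}\rho^{-n}\big).$$
Letting $n\to\infty$ proves the lemma. ∎

**Proposition 5.** *The map $b:U\to Y$ is linear and vanishes on $E_j$ for every $j>i$. Moreover, $\tau_ub(v)=b(v)$ for all $u,v\in U$.*

*Proof.* Since $b(v+w)=b(w+v)$, equation (7) gives the symmetry
$$(\tau_v-I)\,b(w)=(\tau_w-I)\,b(v)\qquad(v,w\in U).\tag{11}$$

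Take $W$ from Lemma 3, and let $w\in W$. By (7) and linearity on $W$, the section $b(w)$ is fixed by $\tau_{w'}$ for all $w'\in W$. By Lemma 4, the left side of (11) vanishes for every $v\in U$.

So the right side vanishes too. That is, for every $v\in U$, the section $b(v)$ is fixed by all $\tau_w$ with $w\in W$. By Lemma 4 again, $b(v)$ is fixed by all $\tau_u$ with $u\in U$. Now (7) says that $b$ is additive. Being continuous, it is linear.

Finally, let $v\in E_j$ with $j>i$. By linearity and (2),
$$\|b(v)\|=\|L^nb(A^{-n}v)\|\le C(1+n)^N(\rho/\rho_j)^n|v|\to0.$$
Hence $b(v)=0$. ∎

## 5. Proof of the Theorem

**The induction.** If $i$ is the first index with $\rho_i>1$, then $(H_i)$ holds. Indeed, $\delta(A^{-n}v)$ is bounded, and $\|L^n\pi_j\|\to0$ for $j<i$ by (2).

If $(H_i)$ holds and $i<\ell$, then $(H_{i+1})$ holds. The conditions with $j<i$ are part of $(H_i)$. The condition with $j=i$ says that $b$ vanishes on $E_{i+1}\oplus\dots\oplus E_\ell$, which is in Proposition 5.

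So Sections 3 and 4 apply to every $i$ with $\rho_i>1$.

**Partial derivatives.** Fix such an $i$, and write the constant in (5) as $q=\rho^{-1-\gamma}$ with $\gamma>0$. Every $v\in E_i$ with $0<|v|\le1$ has the form $A^{-n}v'$ with $n\ge0$ and $1/\rho<|v'|\le1$. Since $L^{-n}b(v')=b(v)$ and $\rho^{-n}\le\rho|v|$, estimate (5) becomes
$$\varphi(x+v)-\varphi(x)=b(v)(x)+O(|v|^{1+\gamma}),\tag{12}$$
uniformly in $x$. As $b$ is linear, the partial derivative $\partial_v\varphi$ exists for every $v\in E_i$ and equals the continuous section $b(v)$ of $G_i$.

If $v\ne0$, this section vanishes nowhere. For suppose it vanishes at $x$. By Proposition 5 it vanishes on $x+U$, and by (D) it vanishes everywhere. Then $\varphi$ is constant along lines in the direction $v$, which contradicts injectivity.

The pair $(f^{-1},A^{-1})$ satisfies the same hypotheses, with the same $\varphi$ and the same bundles. Applying the argument to it gives the same conclusions for every $E_i$ with $\rho_i<1$.

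Thus $\varphi$ has continuous partial derivatives along a basis of $\mathbb R^N$, so it is $C^1$. Its derivative at $x$ maps each $E_i$ injectively into $G_i(x)$, so it is invertible. Hence $\varphi$ is a $C^1$ diffeomorphism.

**Hölder continuity of the derivative.** Let $\gamma$ be the smallest of the exponents obtained in (12). Since $D\varphi$ is continuous and periodic, $\varphi$ is Lipschitz. For a unit vector $v\in E_i$ and $0<t\le1$, apply (12) to $tv$ at two points $x$ and $y$ and subtract. This gives
$$|\partial_v\varphi(x)-\partial_v\varphi(y)|\le C\Big(\frac{|x-y|}{t}+t^\gamma\Big).$$
For $0<|x-y|\le1$, take $t=|x-y|^{1/(1+\gamma)}$. We find that $D\varphi$ is $\beta$-Hölder with $\beta=\gamma/(1+\gamma)$. So is $D(\varphi^{-1})=(D\varphi\circ\varphi^{-1})^{-1}$. Therefore the conjugacy is a $C^{1+\beta}$ diffeomorphism. ∎

## References

[BPS] J. Bochi, R. Potrie, A. Sambarino, *Anosov representations and dominated splittings*, J. Eur. Math. Soc. 21 (2019). arXiv:1605.01742.

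[DG] J. DeWitt, A. Gogolev, *Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms*, Geom. Funct. Anal. 34 (2024). arXiv:2309.07323.

[F] J. Franks, *Anosov diffeomorphisms on tori*, Trans. Amer. Math. Soc. 145 (1969).

[G] A. Gogolev, *Smooth conjugacy of Anosov diffeomorphisms on higher dimensional tori*, J. Mod. Dyn. 2 (2008).

[GKS11] A. Gogolev, B. Kalinin, V. Sadovskaya, *Local rigidity for Anosov automorphisms* (with an appendix by R. de la Llave), Math. Res. Lett. 18 (2011).

[GKS20] A. Gogolev, B. Kalinin, V. Sadovskaya, *Local rigidity of Lyapunov spectrum for toral automorphisms*, Israel J. Math. 238 (2020). arXiv:1808.06249.

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[KS13] B. Kalinin, V. Sadovskaya, *Cocycles with one exponent over partially hyperbolic systems*, Geom. Dedicata 167 (2013). arXiv:1111.3400.

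[KS26] B. Kalinin, V. Sadovskaya, *Periodic data rigidity for cocycles and hyperbolic automorphisms*, arXiv:2604.13401 (2026).

[L] R. de la Llave, *Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems*, Comm. Math. Phys. 150 (1992).

[M] A. Manning, *There are no new Anosov diffeomorphisms on tori*, Amer. J. Math. 96 (1974).

[Wal] P. Walters, *Conjugacy properties of affine transformations of nilmanifolds*, Math. Systems Theory 4 (1970).

[W] Z. J. Wang, *Global periodic-data rigidity for irreducible toral automorphisms*, arXiv:2606.29603 (2026).
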